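\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\Pty}{{\sf p}}

\begin{document}

\title[Auslander's theorem for down-up algebras]
{A short proof of Auslander's theorem for\\
group coactions on down-up algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Auslander's theorem for finite group coactions on noetherian
graded down-up algebras, due to Chen, Kirkman and Zhang, from a single
sum-of-squares identity for Hilbert series.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

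When a finite linear group $G$ contains no pseudo-reflection, a theorem of
Auslander \cite{Au} identifies the skew group algebra
$\Bbbk[x_1,\dots,x_n]*G$ with the endomorphism ring of
$\Bbbk[x_1,\dots,x_n]$ over its invariants. The case
$G\subseteq{\rm SL}_n(\Bbbk)$ underlies the McKay correspondence. The
expected noncommutative form of this case was proposed in
\cite[Conjecture 0.4]{BHZ1} and \cite[Conjecture 0.2]{CKWZ}:

\medskip
\noindent
{\it If a semisimple Hopf algebra $H$ acts homogeneously, inner faithfully
and with trivial homological determinant on a noetherian Artin-Schelter
regular algebra $A$, then the natural map $A\#H\to\End_{A^H}(A)$ is
bijective.}
\medskip

Global dimension two was settled in \cite{CKWZ}, and most finite group
actions on down-up algebras in \cite{BHZ2}. Chen, Kirkman and Zhang
\cite{CKZ2} settled group coactions on down-up algebras. Their proof runs
through the classification of coactions in \cite{CKZ1}, with separate
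arguments for the resulting cases that involve the Diamond Lemma and some
computer algebra. Later, Zhu \cite{Zhu} treated group actions and coactions
on PI algebras. Li and Zhu \cite{LZ} then treated all semisimple Hopf
actions on PI algebras, as well as group actions on Koszul Cohen-Macaulay
algebras. These results do not contain the theorem of \cite{CKZ2}, since a
down-up algebra graded by a nonabelian group need not be PI. Our aim is to
prove that theorem by one short argument, with no classification and no
division into cases.

We work over a field $\Bbbk$ of characteristic zero. For
$\alpha,\beta\in\Bbbk$, the graded down-up algebra $\mathbb D(\alpha,\beta)$
of Benkart and Roby \cite{BR} has generators $d,u$ of degree one and
relations
\begin{equation}\label{E0.0.1}\tag{E0.0.1}
d^2u=\alpha dud+\beta ud^2,\qquad du^2=\alpha udu+\beta u^2d.
\end{equation}
It is noetherian exactly when $\beta\neq0$ \cite{KMP}.

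Let a semisimple Hopf algebra $H$ with nonzero integral $\int$ act on an
algebra $A$, and let $I$ be the ideal of $A\#H$ generated by $1\#\int$. Bao,
He and Zhang \cite{BHZ1} call
$$\Pty(A,H)=\GKdim A-\GKdim\,(A\#H)/I$$
the {\it pertinency} of the action. It controls the natural map
$$\phi:A\#H\longrightarrow\End_{A^H}(A),\qquad
\phi(x\#h)(y)=x\,(h\cdot y),$$
where $A$ is regarded as a right $A^H$-module. A coaction of a finite group
$G$ is an action of the dual $\Bbbk^G$ of its group algebra.

\begin{theorem}[{\cite[Theorem 0.1]{CKZ2}}]\label{thm0.1}
Let $A=\mathbb D(\alpha,\beta)$ with $\beta\neq0$, let $G$ be a finite
group, and put $H=\Bbbk^G$. For every homogeneous, inner faithful action of
$H$ on $A$ with trivial homological determinant, we have $\Pty(A,H)\geq2$,
and $\phi:A\#H\to\End_{A^H}(A)$ is an isomorphism of graded algebras.
\end{theorem}

The idea is that $(A\#H)/I$ is a $G$-graded $A$-module whose identity
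component is zero. When the homological determinant is trivial, the Hilbert
series of neighbouring components in the Cayley graph of $G$ cannot differ
by much. So if one component vanishes, all of them are small.

The closest earlier argument is that of Li and Zhu \cite[Section 3]{LZ} for
group actions. They too bound the Hilbert series of $(A\#H)/I$ using the
vanishing of its invariant part. They do so through the trace series of
individual automorphisms \cite{JZ}, which a nonabelian grading does not
supply. The polynomial in Lemma \ref{lem1.2} is an instance of the known
formula for matrix Hilbert series in dimension three
\cite[Theorem 1.3]{RR}. The rewriting as a sum of squares is the one
familiar from the quadratic forms of extended Dynkin diagrams, and
\eqref{E2.1.3} is a discrete Poincar\'e inequality. What appears to be new
is their use to bound the pertinency.

Section 1 collects the standard facts that we quote and computes a Hilbert
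series. Theorem \ref{thm0.1} is proved in Section 2. Section 3, which is not
needed for that proof, gives two examples and shows that the same argument
proves the conjecture for all three-dimensional regular algebras generated
in degree one.

\section{Preliminaries}

In this section and the next, $A$, $G$ and $H$ satisfy the hypotheses of
Theorem \ref{thm0.1}. Modules are left modules. The proof quotes only the
following general facts.

\begin{lemma}\label{lem1.1}
\begin{enumerate}
\item \cite{KMP}, \cite[Theorem 1.5]{AS}
The algebra $A$ is noetherian, Cohen-Macaulay and Artin-Schelter regular,
of global and GK-dimension three. In particular $\Ext^3_A(\Bbbk,A)$ is
one-dimensional. The minimal free resolution of $\Bbbk$ has the form
\begin{equation}\label{E1.1.1}\tag{E1.1.1}
0\to A(-4)\to A(-3)^2\to A(-1)^2\to A\to\Bbbk\to0,
\end{equation}
so the Hilbert series of $A$ is $(1-t)^{-3}(1+t)^{-1}$.
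\item \cite[Lemma 5.10(c) and Remark 6.3]{KKZ}
A homogeneous semisimple Hopf action on a noetherian Artin-Schelter regular
algebra $R$ of dimension $n$ has trivial homological determinant if and only
if the induced action on the one-dimensional space $\Ext^n_R(\Bbbk,\Bbbk)$
is trivial.
\item \cite[Theorem 0.3]{BHZ1}
For a homogeneous, inner faithful semisimple Hopf action on a noetherian,
Cohen-Macaulay, Artin-Schelter regular algebra of GK-dimension at least two,
$\phi$ is an isomorphism if and only if the pertinency is at least two.
\end{enumerate}
\end{lemma}

Let $\{e_g\}_{g\in G}$ be the basis of $H$ dual to $G$. It consists of
orthogonal idempotents, and $e_1$ is an integral. The action amounts to a
${\mathbb Z}\times G$-grading of $A$, in which $e_g$ projects onto the part
of $G$-degree $g$. Choose a $G$-homogeneous basis of the two-dimensional
space $A_1$, and let $a,b\in G$ be the degrees of its elements. Then $a$ and
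$b$ generate $G$. Indeed, the $e_g$ with $g\notin\langle a,b\rangle$ span a
Hopf ideal that annihilates $A$, and the action is inner faithful.

We call a ${\mathbb Z}\times G$-graded $A$-module {\it bigraded}. In $A\#H$
we have $xe_g=e_{kg}x$ whenever $x\in A$ has $G$-degree $k$. Hence bigraded
$A$-modules are the same as graded $A\#H$-modules, through
$M_{n,g}=e_gM_n$. For a finitely generated bigraded module $M$, put
$$h_M(t)=\sum_{n,g}(\dim M_{n,g})\,g\,t^n\ \in\ {\mathbb Z}G((t)).$$
This series is additive on exact sequences. A free module on one generator
of bidegree $(n,g)$ has series $h_A(t)\,g\,t^n$. Choosing bihomogeneous
generators at each step makes the minimal free resolution of $M$ bigraded.

\begin{lemma}\label{lem1.2}
Put
$$P(t)=1-(a+b)\,t+(a^{-1}+b^{-1})\,t^3-t^4\ \in\ {\mathbb Z}G[t].$$
Then $P(t)h_M(t)$ is a Laurent polynomial for every finitely generated
bigraded module $M$.
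\end{lemma}

\begin{proof}
Make \eqref{E1.1.1} bigraded. The generators of $A(-1)^2$ have $G$-degrees
$a,b$. Let the generators $r_1,r_2$ of $A(-3)^2$ have $G$-degrees $c_1,c_2$.
The generator $w$ of $A(-4)$ is dual to a basis of $\Ext^3_A(\Bbbk,\Bbbk)$,
so it has $G$-degree $1$ by Lemma \ref{lem1.1}(2). Its image is therefore
$x_1r_1+x_2r_2$, where $x_i\in A_1$ has $G$-degree $c_i^{-1}$. Since
$$\Ext^3_A(\Bbbk,A)\cong A/(x_1A+x_2A)$$
is one-dimensional, $x_1,x_2$ is a basis of $A_1$. Thus $c_1,c_2$ are
$a^{-1},b^{-1}$ in some order, and exactness of \eqref{E1.1.1} gives
$h_AP=1$. As $P$ has constant term $1$, it is invertible in
${\mathbb Z}G[[t]]$, so also $Ph_A=1$.

By Lemma \ref{lem1.1}(1), $M$ has a finite resolution by finitely generated
bigraded free modules. So $h_M=h_Aq$ for a Laurent polynomial $q$, and
$Ph_M=q$.
\end{proof}

\section{Proof of Theorem \ref{thm0.1}}

The theorem rests on the following estimate.

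\begin{proposition}\label{pro2.1}
Let $M$ be a finitely generated bigraded module whose component of
$G$-degree $1$ is zero. Then $\sum_{i\leq n}\dim M_i=O(n)$.
\end{proposition}

\begin{proof}
Write $h_M=\sum_gf_g(t)\,g$, so that $f_1=0$. By Lemma \ref{lem1.2}, each
\begin{equation}\label{E2.1.1}\tag{E2.1.1}
q_g:=(1-t^4)f_g-t\,(f_{a^{-1}g}+f_{b^{-1}g})+t^3(f_{ag}+f_{bg})
\end{equation}
is a Laurent polynomial in $t$. Choose $C>0$ with $\sum_g|q_g(t)|\leq C$ on
$[\frac12,1]$.

Now let $t$ be a real number with $\frac12\leq t<1$. Since $\dim M_n$ grows
at most polynomially, each $f_g$ converges at $t$ to a nonnegative number.
Put
\begin{gather*}
m=\max_gf_g,\qquad S=\sum_gf_g^2,\qquad T=\sum_gf_g(f_{ag}+f_{bg}),\\
E=\sum_g\big((f_{ag}-f_g)^2+(f_{bg}-f_g)^2\big)=4S-2T.
\end{gather*}
Reindexing shows that $T$ also equals $\sum_gf_g(f_{a^{-1}g}+f_{b^{-1}g})$.
Multiplying \eqref{E2.1.1} by $f_g$ and summing over $g$, we get
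\begin{equation}\label{E2.1.2}\tag{E2.1.2}
\sum_gf_gq_g=(1-t^4)S-(t-t^3)T
=(1-t)^3(1+t)\,S+\tfrac12\,t(1-t^2)\,E.
\end{equation}
The left side is at most $Cm$, and the right side is at least
$\frac14(1-t)E$. Hence $(1-t)E\leq4Cm$.

Since $a$ and $b$ generate the finite group $G$, every element is reached
from $1$ in fewer than $|G|$ steps of the form $g\mapsto ag$ or
$g\mapsto bg$. Each step changes $f_g$ by at most $\sqrt E$, and $f_1=0$.
Therefore
\begin{equation}\label{E2.1.3}\tag{E2.1.3}
m^2\leq|G|^2E.
\end{equation}
The two inequalities together give $m\leq4C|G|^2/(1-t)$. Finally take
$t=1-\frac1n$ with $n\geq2$. Then $t^{-n}\leq4$, and
\[
\sum_{i\leq n}\dim M_i\leq t^{-n}\sum_gf_g(t)\leq4|G|m\leq16\,C|G|^3\,n.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
The graded algebra $M=(A\#H)/I$ is a bigraded $A$-module, generated by the
images of the $e_g$. Its component of $G$-degree $1$ is $e_1M$, which is
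zero because $e_1\in I$. By Proposition \ref{pro2.1}, $M$ has at most linear
growth. So $\GKdim M\leq1$ and $\Pty(A,H)\geq3-1=2$. By Lemma
\ref{lem1.1}(1,3), the graded algebra map $\phi$ is an isomorphism.
\end{proof}

\section{Examples}

We first test the limits of Proposition \ref{pro2.1}. Suppose that $d$ and
$u$ are themselves $G$-homogeneous, of degrees $a$ and $b$. Let $r_1,r_2$ be
the left sides minus the right sides in \eqref{E0.0.1}. In the free algebra
we have $dr_2-\beta ur_1=r_1u-\beta r_2d$. This syzygy gives the last map of
\eqref{E1.1.1}, so the homological determinant is trivial exactly when
$a^2b^2=1$; compare \cite[Lemma 1.5]{CKZ2}.

\begin{example}
The bound $\Pty(A,H)\geq2$ is sharp for all $\alpha$ and all $\beta\ne0$.
Take $G=\{1,b\}$ of order two and $a=1$. The module $A/AuA\cong\Bbbk[d]$,
placed in $G$-degree $b$, is annihilated by $I$ and has GK-dimension one.
Thus $\Pty(A,H)=2$.
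\end{example}

\begin{example}
The determinant hypothesis is needed, as was observed in
\cite[Remark 1.6]{CKZ2} using a dihedral coaction from
\cite[Example 2.1]{CKZ1}. Here is a module that shows this directly. Let
$\alpha=0$ and $G=\langle a,b\mid a^4=b^2=(ab)^2=1\rangle$, so that
$a^2b^2\neq1$. The element $d^2$ is normal, and $A/d^2A$ has basis
$d^i(ud)^ju^k$ with $i\in\{0,1\}$ and $j,k\geq0$. It has GK-dimension two,
and its $G$-degrees lie in $\{1,a,a^{-1},b,ab,ba\}$, which omits $a^2$.
Multiplying all $G$-degrees on the right by $a^2$ gives a module annihilated
by $I$. Hence $\Pty(A,H)\leq1$.
\end{example}

The authors of \cite{CKZ2} left open the actions of other Hopf algebras on
down-up algebras. For trivial homological determinant, these are handled by
replacing the Cayley graph with the McKay quiver.

\begin{theorem}\label{thm3.3}
Let $\Bbbk$ be algebraically closed, and let $A$ be an Artin-Schelter
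regular algebra of dimension three generated in degree one. If a semisimple
Hopf algebra $H$ acts on $A$ homogeneously, inner faithfully and with
trivial homological determinant, then $\Pty(A,H)\geq2$ and $\phi$ is an
isomorphism.
\end{theorem}

\begin{proof}
The algebra $A$ is noetherian \cite{ATV} and Cohen-Macaulay of GK-dimension
three \cite[Corollary 6.2]{Le}. Put $V=A_1$ and $r=\dim V$. By
\cite[Theorem 1.5]{AS}, the terms of the minimal resolution of $\Bbbk$ have
ranks $1,r,r,1$ and are generated in degrees $0,1,\ell-1,\ell$, where
$(r,\ell)$ is $(2,4)$ or $(3,3)$.

Take Hilbert series with coefficients in the Grothendieck ring of
$H$-modules. Its basis consists of the simple modules
$L_0=\Bbbk,L_1,\dots,L_s$; put $\delta_i=\dim L_i$. Since $H$ is semisimple,
the minimal resolution of a finitely generated graded $A\#H$-module can be
chosen $H$-linear, with terms $A\otimes U$ for graded $H$-modules $U$. For
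the module $\Bbbk$, call these $U=\Bbbk,V,R,W$. By Lemma \ref{lem1.1}(2),
$W$ is trivial. The last differential therefore gives an invariant tensor in
$V\otimes R$. As in Lemma \ref{lem1.2}, this tensor is nondegenerate because
$\dim\Ext^3_A(\Bbbk,A)=1$, so $R\cong V^*$. Let $M=(A\#H)/I$ and write
$h_M=\sum_if_i[L_i]$. Then $f_0=0$, and as in Lemma \ref{lem1.2},
$$\big(1-[V]\,t+[V^*]\,t^{\ell-1}-t^\ell\big)\,h_M=\sum_iq_i[L_i]$$
for some Laurent polynomials $q_i$.

Let $n_{ij}$ be the multiplicity of $L_i$ in $V\otimes L_j$. It is also the
multiplicity of $L_j$ in $V^*\otimes L_i$. Counting dimensions gives
$\sum_in_{ij}\delta_i=r\delta_j$ and $\sum_jn_{ij}\delta_j=r\delta_i$. For
$\frac12\leq t<1$, put $S=\sum_if_i^2$, $T=\sum_{i,j}n_{ij}f_if_j$ and
$$E=\sum_{i,j}n_{ij}\delta_i\delta_j
\Big(\frac{f_i}{\delta_i}-\frac{f_j}{\delta_j}\Big)^2=2rS-2T.$$
In place of \eqref{E2.1.2} we obtain
$$\sum_if_iq_i=(1-rt+rt^{\ell-1}-t^\ell)\,S+\tfrac12(t-t^{\ell-1})\,E
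\ \geq\ \tfrac14(1-t)E,$$
because the coefficient of $S$ is $(1-t)^3(1+t)$ or $(1-t)^3$.

By inner faithfulness, no nonzero Hopf ideal annihilates $V$. This implies
that every $L_i$ occurs in a tensor power of $V$ \cite[Corollary 10]{PQ}. So
every $i$ is reached from $0$ in at most $s$ steps $j\mapsto k$ with
$n_{kj}\neq0$, and therefore $f_i\leq s\,\delta_i\sqrt E$. As in Proposition
\ref{pro2.1}, it follows that $\max_if_i=O(1/(1-t))$ and $\GKdim M\leq1$.
Lemma \ref{lem1.1}(3) completes the proof.
\end{proof}

\end{document}
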